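# Taut foliations in all non-L-space surgeries on knots of braid index three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menasco and Zhang proved that knots of braid index three have Property P. We prove that a Dehn surgery on such a knot has a co-oriented taut foliation if and only if it is not an L-space. We also prove the Delman–Roberts L-space knot conjecture for these knots. The main step is an explicit branched surface in the complement of a closed 3-braid and its axis. It exists for all 3-braid knots outside a family of twisted torus knots, and the result for that family is due to Lyu and Nie.

## 1. Introduction

Write $K(r)$ for $r$-surgery on a knot $K\subset S^3$, where $r\in\mathbb Q$. All foliations are co-oriented and $C^0$. A foliation is *taut* if every leaf meets a closed transversal; see [Ca, CKR] for the passage to smooth leaves and to other notions of tautness.

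A foliation *strongly realizes* a slope, possibly irrational, on a boundary torus if it meets that torus transversely in a linear foliation of that slope. A knot is *persistently foliar* if every non-meridional slope is strongly realized by a taut foliation of its exterior.

### Previous results

Menasco and Zhang [MZ] proved that $\pi_1K(r)\neq 1$ when $K$ has braid index three. Kronheimer and Mrowka [KM1] proved this for all nontrivial knots, and found representations to $SU(2)$ with non-cyclic image when $|r|\le 2$ [KM2].

Having a taut foliation is much stronger than having nontrivial fundamental group. For a closed orientable 3-manifold other than $S^1\times S^2$, it forces the universal cover to be $\mathbb R^3$. L-spaces have no taut foliations [OS1, Bo, KR]. The L-space conjecture [BGW, Ju] predicts that every irreducible non-L-space has a taut foliation and a left-orderable fundamental group. Delman and Roberts [DR1, Conjecture 1.9] conjecture that a knot with no nontrivial L-space or reducible surgery is persistently foliar.

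The best previous results that apply to closed 3-braids are the following.

* For every nontrivial knot, $K(r)$ has a taut foliation for $r$ near $0$ (Gabai [Ga1], Li–Roberts [LR]). For hyperbolic fibred knots this holds for all $r<1$ or all $r>-1$, and for all $r$ if the fractional Dehn twist coefficient vanishes (Roberts [Ro]).
* For nontrivial positive 3-braid knots it holds for $r<2g(K)-1$ (Krishna [Kr]). Nie [Ni] extended this to all positive braids.
* Persistent foliations are known for connected sums of fibred knots and for certain plumbings (Delman–Roberts [DR1, DR2]). They are also known under twisting conditions on a diagram (Santoro [Sa]), and by computer for many knots with few crossings (Dunfield [Du]).
* Both questions about foliations are settled for $(1,1)$-knots (Lyu [Ly], Nie [Ni]).

Lee and Vafaee [LV] showed that 3-braid L-space knots are twisted torus knots. All other 3-braid knots were therefore expected to be persistently foliar. This was not known even for positive 3-braids, where the slopes $r\geq 2g(K)-1$ were missing.

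### New results

**Theorem 1.** *Let $K$ be a nontrivial knot that is the closure of a 3-braid.*

(a) *If no $K(r)$ is an L-space, then $K$ is persistently foliar.*

(b) *For every $r\in\mathbb Q$, the manifold $K(r)$ has a taut foliation if and only if it is not an L-space.*

The new ingredient is the following theorem, which also allows surgery on the braid axis. Let $\Delta^2=(\sigma_1\sigma_2)^3$.

**Theorem 2.** *Let $\beta=\Delta^{2n}w$, where $n\in\mathbb Z$ and $w$ is a word in the two letters $\sigma_1,\sigma_2^{-1}$ in which each letter occurs at least twice. Suppose the closure $K$ of $\beta$ is a knot. Let $A$ be the braid axis and $M$ the exterior of $K\cup A$.*

*Let $r$ be any slope on $K$ other than its meridian, and $s$ any slope on $A$ other than its longitude. Then $M$ has a taut foliation strongly realizing both $r$ and $s$.*

In this paper a *twisted torus knot* is the closure of $\Delta^{2n}\sigma_1^{2l+1}\sigma_2^{\pm1}$ with $n,l\in\mathbb Z$.

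**Corollary 3.** *Every 3-braid knot that is not a twisted torus knot is persistently foliar. So is every satellite knot whose pattern is a closed braid as in Theorem 2, whatever its companion.*

For the surgeries relevant to Property P, nontriviality of the group improves to left-orderability.

**Corollary 4.** *Let $K$ be a nontrivial 3-braid knot and $r=p/q$ with $|p|\in\{1,2\}$. Then $\pi_1K(r)$ is left-orderable unless, up to mirror image, $K$ is the right-handed trefoil and $r\in\{1,2\}$.*

The main outside input to Theorem 2 is Li's theorem on laminar branched surfaces [Li]. The preprints [Ly, Ni] are used only for the twisted torus knots in Theorem 1 and Corollary 4. We do not prove left-orderability for general slopes.

## 2. A criterion for taut foliations

A *branching* of an ideal triangulation of a surface or 3-manifold is an orientation of its edges such that no triangle is a directed cycle. Each triangle then has a source, a middle and a sink corner. The side from source to sink is *long*, and the other two sides are *short*. The vertices of each tetrahedron are linearly ordered, say $0<1<2<3$. We shall use the following observation.

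> $(*)$ Every edge of an ordered tetrahedron other than $03$ is short in one of its faces.

Suppose the interior of a compact 3-manifold $M$ has a branched ideal triangulation. Then $\partial M$ has an induced triangulation. Its vertices are the ends of edges, and its edges are the corners of triangles. Each vertex has a *type*, outgoing or incoming. In every boundary triangle having vertices of both types, draw a normal arc separating the types. These arcs form disjoint closed curves, the *sutures*.

**Proposition 5.** *Let $M$ be a link exterior in $S^3$ with incompressible boundary tori $\partial_iM$. Suppose its interior has a branched ideal triangulation such that:*

1. *every edge is short in some triangle;*
2. *each $\partial_iM$ contains a suture, and all its sutures are essential, say of slope $f_i$;*
3. *the directed graph with one vertex for each cusp and one arrow for each edge is strongly connected.*

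*Then for any slopes $s_i\neq f_i$, some taut foliation of $M$ strongly realizes all the $s_i$.*

For one cusp and rational slopes this is essentially Dunfield's criterion [Du, Theorem 8.1]. The way the complementary regions are filled goes back to Gabai [Ga2]. We give a proof because we need two cusps.

We use Li's theorem [Li, Theorem 1] in the following form. A branched surface $B$ in a closed orientable 3-manifold $Y$, with fibred neighbourhood $\mathcal N$, fully carries a lamination provided that:

* $Y\setminus\operatorname{int}\mathcal N$ is irreducible, and has no monogon and no ball component;
* the horizontal boundary $\partial_h\mathcal N$ is incompressible in $Y\setminus\operatorname{int}\mathcal N$ and has no sphere component;
* $B$ carries no torus bounding a solid torus;
* $B$ has no *sink disk*, that is, no disk sector such that the branch direction points inward along its entire boundary.

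The branch direction points from the two-sheeted side to the one-sheeted side.

*Proof of Proposition 5.*

**Step 1: a lamination.** Let $B$ be the spine dual to the triangulation, with each sector co-oriented by its dual edge. The branching makes $B$ a co-oriented branched surface ([BP], [Du, §§7–8]). Along the line dual to a triangle, the sectors dual to the two short sides merge into the sector dual to the long side, and the cusp faces the middle corner. By (1), $B$ has no sink disk.

The complement $M\setminus\operatorname{int}\mathcal N$ consists of collars $C_i\cong\partial_iM\times[0,1]$. The vertical boundary of $\mathcal N$ consists of annuli around the sutures. By (2), the horizontal boundary on $C_i$ consists of annuli of slope $f_i$.

The branched surface $B$ carries no closed surface. Such a surface would meet some edge, and all its intersections with edges would be positive. By (3) that edge lies on a directed cycle. Closing up the cycle inside the collars gives a loop with positive intersection number with the surface, which is impossible in $S^3$.

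Fill each $\partial_iM$ along a rational slope other than $f_i$. In the resulting closed manifold, the complement of $\mathcal N$ consists of solid tori in which the horizontal annuli are incompressible. There is no monogon, because $B$ is co-oriented. By Li's theorem, $B$ fully carries a lamination $\Lambda\subset\mathcal N\subset M$. After splitting finitely many leaves and an isotopy, we may assume as usual that $\partial_h\mathcal N\subset\Lambda$ [GO]. We now discard the filling.

**Step 2: a class of holonomies.** Let $u(x)=x+\frac14\sin\pi x$, a homeomorphism of $[-\infty,\infty]$. Call a homeomorphism of a closed interval *alternating* if it is conjugate to $u$ by an increasing homeomorphism.

An increasing homeomorphism of an interval with no interior fixed point is determined up to conjugacy by the direction in which it moves points. Three facts follow.

* The power $u^j$ is alternating for every $j\ne0$.
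* The map $u$ is a commutator, since $u^2=gug^{-1}$ gives $u=gug^{-1}u^{-1}$.
* An increasing homeomorphism with no interior fixed point becomes alternating after a suitable extension beyond both ends of its interval.

**Step 3: the collars.** Write $C_i=P\times S^1$, where the circle factor has slope $f_i$ and coordinate $\theta\in\mathbb R/2\pi\mathbb Z$. Here $P$ is an annulus, and one boundary circle $\partial_0P$ corresponds to $\partial_iM$. The other boundary circle is a polygon whose sides are alternately vertical and horizontal. Label a horizontal side $+$ or $-$ according as the co-orientation points out of or into $C_i$. Each vertical side joins a $-$ side to a $+$ side.

Choose a smooth function $h$ on $P$ minus its horizontal sides such that:

* $h=0$ near $\partial_0P$;
* $h=\mp\log\rho$ near a $\pm$ side, where $\rho$ is the distance to that side;
* $h$ has nonzero derivative along each vertical side.

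Let $\eta$ be a closed 1-form on $P$ with nonzero integral over $\partial_0P$, supported near an arc from $\partial_0P$ to the interior of a horizontal side. For $\lambda\in\mathbb R$ put
$$\omega=d\theta+dh+\lambda\eta .$$
Near a $\pm$ side we have $\rho\omega=\rho(d\theta+\lambda\eta)\mp d\rho$. So $\ker\omega$ extends to a foliation of $C_i$ in which the horizontal annuli are leaves with the prescribed co-orientation. Every other leaf meets $\partial_iM$.

On $\partial_iM$ the foliation is linear in suitable coordinates. As $\lambda$ varies, it takes every slope except $f_i$. Choose $\lambda$ to give $s_i$.

On each vertical annulus the holonomy is $h\mapsto h-2\pi$, which has no interior fixed point. Thicken $C_i$ by attaching a layer $H\times I$ to each horizontal annulus $H$. Foliate the layers transversely to $I$, using one holonomy $g_+$ on all $+$ layers and one holonomy $g_-$ on all $-$ layers. By Step 2 we can choose $g_\pm$ so that every enlarged vertical annulus has alternating holonomy. Identify the thickened collar with $C_i$.

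**Step 4: the gaps.** Each component of $\mathcal N$ cut along $\Lambda$ is a product $G\times I$. Here $G$ is an orientable surface, and $\partial G\times I$ is a finite union of vertical boundary annuli. The surface $G$ is not a disk, because the sutures are essential and $\partial M$ is incompressible.

There is a representation $\pi_1G\to\mathrm{Homeo}_+(I)$ sending every boundary circle to an alternating map:

* If $\partial G=\emptyset$, take the trivial representation.
* If $G$ is noncompact or has at least two boundary circles, some homomorphism $\pi_1G\to\mathbb Z$ is nonzero on every boundary circle. Compose it with $j\mapsto u^j$.
* Otherwise $G$ is compact of positive genus with one boundary circle. Use the fact that $u$ is a commutator.

Foliate $G\times I$ by suspending this representation. On each vertical annulus, the foliations coming from the gap and from the collar have conjugate holonomy. They therefore agree after a fibre-preserving isotopy. Together with $\Lambda$, we obtain a co-oriented foliation of $M$ strongly realizing the $s_i$.

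**Step 5: tautness.** A leaf meeting $\partial M$ meets a transversal circle $\{\mathrm{pt}\}\times S^1$. Any other leaf lies in the union of $\mathcal N$ and the layers $H\times I$, which is again a fibred neighbourhood of $B$. By Step 1 such a leaf is noncompact, so it meets a closed transversal. ∎

## 3. Combinatorial preparation

From here to the end of Section 4, $\beta$ is as in Theorem 2.

### The four-punctured sphere

Let $\Sigma$ be the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the maps $z\mapsto\pm z+2v$ with $v\in\mathbb Z^2$. It is a sphere with four punctures, indexed by $V=\mathbb Z^2/2\mathbb Z^2$. The standard isomorphism $B_3/\langle\Delta^2\rangle\cong PSL_2(\mathbb Z)$ is given by
$$\sigma_1\mapsto R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2^{-1}\mapsto L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Regard $w$ as a word in $L,R$, with product $\Phi$. The interior of $M$ is the mapping torus of $\Phi$ acting on $\Sigma$.

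The puncture $0$ corresponds to $A$. The other three punctures correspond to $K$, and $\Phi$ permutes them cyclically because $K$ is a knot. The *fibre slopes*, given by loops around the punctures, are the meridian of $K$ and the longitude of $A$. Since $\chi(\Sigma)<0$, the boundary of $M$ is incompressible.

We recall the standard arcs on $\Sigma$ (see [GF]). A primitive vector $v$ determines two disjoint arcs *of direction $v$*. Each joins two punctures that differ by $v \bmod 2$. We write $pq[v]$ for the one joining $p$ and $q$.

For a basis $(x,y)$ of $\mathbb Z^2$, the four arcs of directions $x,y$ form a 4-cycle cutting $\Sigma$ into two quadrilaterals. Each quadrilateral has one diagonal of direction $x+y$ and one of direction $x-y$. Adding both arcs of either one of these directions triangulates $\Sigma$ like the boundary of a tetrahedron.

### Blocks

A *block* is a word $L^mR$ or $R^mL$ with $m\ge1$.

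**Lemma 6.** *After a cyclic permutation, $w=W_0\cdots W_{N-1}$ is a product of $N\ge2$ blocks.*

*Proof.* If no two cyclically adjacent letters agree, then $w$ is cyclically a power of $LR$. Otherwise we may permute $w$ to end in $LLR$ or $RRL$. Repeatedly remove the shortest prefix containing both letters; this prefix is a block. A block ends in two different letters, so no block ends at the penultimate letter of $w$. Every nonempty remainder therefore contains both letters, and the process exhausts $w$. Finally, $N\geq2$ because each letter occurs at least twice. ∎

A cyclic permutation only conjugates $\beta$, so we assume $w$ has this form. Extend $W_i$ to all $i\in\mathbb Z$ with period $N$. Define matrices $F_i$, with columns $x_i,y_i$, by $F_0=I$ and $F_{i+1}=F_iW_i$. Then $F_{i+N}=\Phi F_i$.

Let $Q_i$ be the 4-cycle of directions $x_i,y_i$. Let $T_i^\pm$ be the triangulation obtained by adding the arcs of direction $x_i\pm y_i$.

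When discussing block $i$, we put
$$(v,t)=\begin{cases}(x_i,y_i)&\text{if }W_i=L^mR,\\ (y_i,x_i)&\text{if }W_i=R^mL,\end{cases}\qquad v_j=v+jt .$$
Then $\{x_{i+1},y_{i+1}\}=\{v_m,v_{m+1}\}$. So $T_i^+$ has directions $t,v_0,v_1$, and $T_{i+1}^-$ has directions $t,v_m,v_{m+1}$.

Let $\kappa_i\in V\setminus\{0\}$ be the class of $v_0$. The two arcs of direction $v_0$ divide the punctures into the pair $\{0,\kappa_i\}$ and its complement. We will declare one of these pairs *active* in block $i$, and the other *passive*.

**Lemma 7.** *The active pairs can be chosen so that:*

(i) *the active pair of block $i+N$ is the image under $\Phi$ of that of block $i$;*

(ii) *consecutive blocks have different active pairs;*

(iii) *the puncture $0$ is active in a positive even number of the blocks $0,\dots,N-1$.*

*Proof.* Put $\varepsilon_i=1$ if $0$ is active in block $i$, and $\varepsilon_i=0$ otherwise. We need an $N$-periodic sequence $(\varepsilon_i)$, with positive even sum over a period, such that $\varepsilon_i\ne\varepsilon_{i+1}$ whenever $\kappa_i=\kappa_{i+1}$.

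Call a maximal interval of indices on which $\kappa_i$ is constant a *run*. Since $\kappa_{i+N}=\Phi\kappa_i\neq\kappa_i$, the runs are finite and are permuted by $i\mapsto i+N$. Choose a period consisting of whole runs, and let their lengths be $n_1,n_2,\dots$.

Let $\tau_i\in V\setminus\{0\}$ be the class of $x_i+y_i$. In block $i$ we have $\tau_i\equiv v_0+t$ and $\tau_{i+1}\equiv t \pmod 2$. Thus $\kappa_i=\tau_i+\tau_{i+1}$, and
$$\kappa_i+\dots+\kappa_{i+N-1}=\tau_i+\Phi\tau_i\neq0 .$$
A run of even length contributes $0$ to this sum, so some $n_j$ is odd.

On each run assign the values $1,0,1,0,\dots$. The total is $\sum\lceil n_j/2\rceil>N/2\ge1$, so it is at least $2$. If the total is odd, exchange $0$ and $1$ on one run of odd length. This lowers it by one, to a positive even number. ∎

Fix such a choice. An *alternating orientation* of $Q_i$ is one in which every puncture is a source or a sink. There are two, distinguished by whether $0$ is a source. Choose one on $Q_0$. Orient all the other $Q_i$ alternately, by the rule that $0$ changes between source and sink from $Q_i$ to $Q_{i+1}$ exactly when it is active in block $i$. By (i) and (iii), $\Phi$ carries the oriented $Q_i$ to the oriented $Q_{i+N}$.

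## 4. Proof of Theorem 2

### The triangulation

We construct a $\Phi$-periodic sequence of flips
$$\cdots\to T_i^-\to\cdots\to T_i^+\to\cdots\to T_{i+1}^-\to\cdots$$
and call its terms *levels*. From $T_i^-$ to $T_i^+$ we flip the diagonals of the two quadrilaterals of $Q_i$. The order of these two flips will not affect the 3-dimensional triangulation.

It remains to describe the passage from $T_i^+$ to $T_{i+1}^-$, which we also call block $i$. Name the punctures so that, in $Q_i$, the active pair is joined by $b\to c$ and the passive pair by $a\to d$. Thus $a,b$ are the sources of $Q_i$, and $c,d$ are its sinks. The relevant arcs join the punctures as follows.

| direction | arcs |
|---|---|
| $t$ | $ac,\ bd$ |
| $v_j$, $j$ even | $ad,\ bc$ |
| $v_j$, $j$ odd | $ab,\ cd$ |

For $j\geq 0$ put $e_j=bc[v_{2j}]$ and
$$S_j=\{\,ac[t],\ bd[t],\ ab[v_{2j+1}],\ cd[v_{2j+1}],\ e_j,\ e_{j+1}\,\}.$$
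The first four arcs bound two quadrilaterals. One has diagonals $e_j$ and $ad[v_{2j+2}]$, and the other has diagonals $e_{j+1}$ and $ad[v_{2j}]$. So $S_j$ is a triangulation, with two triangles $abc$ and two triangles $bcd$.

Flipping $ab$ in $S_j$ produces the loop $\ell_c$ based at $c$ that encloses the arc $ac[t]$. Flipping $cd$ produces the loop $\ell_b$ based at $b$ that encloses $bd[t]$. These loops do not depend on $j$. The two flips lead to
$$U_j=\{\,ac[t],\ bd[t],\ \ell_c,\ \ell_b,\ e_j,\ e_{j+1}\,\}.$$
This triangulation has a self-folded triangle around each of $a$ and $d$. Its other two triangles fill the annulus between the loops. They have sides $(\ell_c,e_j,e_{j+1})$ and $(\ell_b,e_j,e_{j+1})$. Flipping $e_{j-1}$ turns $U_{j-1}$ into $U_j$, and the quadrilateral of this flip has sides $\ell_c,e_j,\ell_b,e_j$.

Let $k=\lfloor m/2\rfloor$. Writing $\to$ for one flip and $\Rightarrow$ for two, block $i$ is the sequence
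$$T_i^+\to S_0\to T_{i+1}^-\qquad(m=1),$$
$$T_i^+\to S_0\Rightarrow U_0\to U_1\to\cdots\to U_k\Rightarrow S_k\to T_{i+1}^-\qquad(m\ge2).$$
The first flip replaces $ad[v_0]$ by $e_1$. If $m=2k+1$, the last flip replaces $e_k$ by $ad[v_{2k+2}]$. If $m=2k$, it replaces $e_{k+1}$ by $ad[v_{2k}]$. In both cases the result has directions $t,v_m,v_{m+1}$, so it is $T_{i+1}^-$. Its arc $bc$ is $e_{\lceil m/2\rceil}$.

No arc persists through infinitely many consecutive levels. Otherwise its direction would belong to $T^+_{jN}=\Phi^jT_0^+$ for infinitely many $j$. Some nonzero power of $\Phi$ would then fix a nonzero integer vector up to sign, which is impossible because $\operatorname{tr}\Phi>2$.

Attaching one tetrahedron for each flip therefore gives a layered ideal triangulation of $\Sigma\times\mathbb R$, in the usual way [La]. It descends to an ideal triangulation $\mathcal T$ of the interior of $M$. Upstairs, an edge is an arc considered from the flip that creates it to the flip that removes it. The faces are the triangles of the levels.

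### The branching

In block $i$, orient the arcs as follows.

* Every arc at $a$ points away from $a$. Every arc at $d$ points toward $d$.
* The arc $e_0$ points from $b$ to $c$. Every $e_j$ with $j\ge1$ points from $c$ to $b$.
* If $m\geq2$, give each of $\ell_b,\ell_c$ the unique orientation for which its triangle with $e_0,e_1$ is not a directed cycle.

Then $T_i^+$ is oriented by the order $a<b<c<d$, which agrees with the given orientation of $Q_i$. Likewise $T_{i+1}^-$ is oriented by the order $a<c<b<d$. The cycle $Q_{i+1}$ consists of its arcs $ab,ad,cb,cd$, so it receives the alternating orientation with sources $a,c$. Exactly the active punctures have changed between source and sink, so this is the given orientation of $Q_{i+1}$.

The orientations of consecutive blocks therefore fit together. They are $\Phi$-periodic, so they descend to $\mathcal T$.

No triangle is a directed cycle. This is clear for triangles with a corner at $a$ or $d$. The only others have sides $(\ell_b,e_j,e_{j+1})$ or $(\ell_c,e_j,e_{j+1})$. For $j=0$ these are acyclic by construction. For $j\ge1$ they are acyclic because $e_j$ and $e_{j+1}$ both point from $c$ to $b$. Hence $\mathcal T$ is branched.

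We now verify the three conditions of Proposition 5.

### Condition (1): every edge is short somewhere

Every edge appears in some block, say block $i$.

The triangulations $T_i^+$ and $T_{i+1}^-$ are combinatorially boundaries of ordered tetrahedra. By $(*)$, each of their arcs other than $ad$ is short in one of their triangles. This covers $e_0$ and all the arcs $ab,ac,bd,cd$ of the block.

The arc $e_{k+1}$ is opposite the source corner $a$ in a triangle of $S_k$, so it is short there. In the self-folded triangles, $\ell_c$ is opposite the source $a$ and $\ell_b$ is opposite the sink $d$. So both loops are short there.

For $1\le j\le k$, the arc $e_j$ occurs as two different edges of the tetrahedron of the flip $U_{j-1}\to U_j$. At most one of them is the edge $03$, so $(*)$ applies.

There remain the arcs $ad$ of $T_i^+$ and of $T_{i+1}^-$. The first lies in $Q_i$, so it also belongs to $T_i^-$, the last level of block $i-1$. By Lemma 7(ii), it does not join the passive pair of block $i-1$. Hence it is short in a triangle of $T_i^-$. Similarly, the second lies in $Q_{i+1}$ and does not join the passive pair of block $i+1$. Hence it is short in a triangle of $T_{i+1}^+$.

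### Condition (3): strong connectivity

By Lemma 7(iii), there is a block $i$ in which the puncture $0$ is $b$ or $c$. In $T_i^+$ there are then edges $a\to0$ and $0\to d$, where $a,d$ belong to $K$. So there are arrows in both directions between the two cusps.

This also shows that each boundary torus has vertices of both types. Each therefore contains a suture.

### Condition (2): all sutures have the fibre slope

In any level, the arc ends at a puncture $p$, taken in cyclic order, form a closed edge path in the triangulation of $\partial M$. This path has the fibre slope. Call it the *link* of $p$ in that level. Call an edge path *monochromatic* if all its vertices have the same type.

In passing from $T_i^-$ to $T_i^+$, we may flip the diagonal ending at $p$ first. In the intermediate level, the only arcs at $p$ are the two arcs of $Q_i$. Their ends at $p$ have the same type. So these two ends lie on a monochromatic loop of the fibre slope, which we call the *waist* of $p$ at $Q_i$.

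**Claim.** *Every vertex of the triangulation of $\partial M$ is joined to a waist by a monochromatic path.*

Every vertex lies in the link of one of $a,b,c,d$ in a level of some block $i$. The links of $a$ and $d$ are monochromatic and contain an end of $ac[t]$ or $bd[t]$. These ends lie on waists, so the claim holds at $a$ and $d$.

Throughout the block, $bd[t]$ is outgoing at $b$ and $ac[t]$ is incoming at $c$. Each flip also preserves an incoming end at $b$ and an outgoing end at $c$, as the table shows.

| flips | incoming at $b$ | outgoing at $c$ |
|---|---|---|
| $T_i^+\to S_0$ | $ab[v_1]$ | $cd[v_1]$ |
| $S_0\Rightarrow U_0$ | $e_1$ | $e_1$ |
| $U_{j-1}\to U_j$ | $e_j$ | $e_j$ |
| $U_k\Rightarrow S_k$ | $e_{k+1}$ | $e_{k+1}$ |
| $S_k\to T_{i+1}^-$ | $ab[v_{2k+1}]$ | $cd[v_{2k+1}]$ |

So in every level of the block, the links of $b$ and $c$ each contain both types, and each has at least two changes of type. A change of type along a link is the same thing as a middle corner of a triangle. A level has four triangles, hence exactly four middle corners. Each of the two links therefore has exactly two changes of type. In each of them, the outgoing ends form one path and the incoming ends form another.

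Consecutive levels share an end of each type at $b$, and likewise at $c$. It follows that all outgoing ends at $b$ in the block are connected by monochromatic paths. The same holds for the incoming ends at $b$, and for each type at $c$. The outgoing ends at $b$ and the incoming ends at $c$ include the vertices of their waists at $Q_i$. The other two families include the vertices of their waists at $Q_{i+1}$. This proves the claim.

Sutures are disjoint from monochromatic paths. Suppose a suture bounded a disk in $\partial M$. The suture crosses some edge exactly once, so the disk contains a vertex. By the claim, the disk contains an entire waist. This is impossible, since waists are essential.

So every suture is essential. Being disjoint from a waist, it has the fibre slope.

Proposition 5 now applies, with the $f_i$ equal to the meridian of $K$ and the longitude of $A$. This proves Theorem 2. ∎

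## 5. Consequences

### Proof of Corollary 3

By the Schreier–Murasugi normal form [Mu], every 3-braid is conjugate to $\Delta^{2n}w$, where $w$ is one of the following:

* a word in $\sigma_1,\sigma_2^{-1}$ containing both letters;
* $\sigma_1\sigma_2$ or $\sigma_1^{-1}\sigma_2^{-1}$;
* a power of $\sigma_1$, or $\sigma_1\sigma_2\sigma_1$.

The third type does not close to a knot, and the second gives twisted torus knots. Suppose $w$ is of the first type and one letter occurs only once. Then $w$ is conjugate to $\sigma_1^{j}\sigma_2^{-1}$ or $\sigma_1^{-j}\sigma_2$, since conjugation by $\sigma_1\sigma_2\sigma_1$ exchanges the two generators. If the closure is a knot, then $j$ is odd, and we again have a twisted torus knot.

Every other 3-braid knot is therefore covered by Theorem 2. Take $s$ to be the meridian of $A$, and cap off the leaves with meridian disks of a neighbourhood of $A$. This gives a taut foliation of the exterior of $K$ strongly realizing any prescribed non-meridional slope $r$.

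The exterior of a satellite with companion $J$ is obtained by gluing the exterior of $J$ to $M$. The gluing identifies the longitude of $J$ with the meridian of $A$. By Gabai [Ga1, Theorem 3.1], the exterior of $J$ has a taut foliation meeting its boundary in longitudinal circles. Glue it to the foliation of $M$ just used, reversing its co-orientation if necessary. Every leaf of the union contains a leaf of one of the two pieces, so the union is taut. ∎

### Proof of Theorem 1

A *$(1,1)$-knot* is a knot that meets each solid torus of a genus one Heegaard splitting in one boundary-parallel arc. The next lemma is well known. We include a proof that covers all signs of the twisting.

**Lemma 8.** *The closure $K$ of $\Delta^{2n}\sigma_1^{2l}\cdot\sigma_1\sigma_2^{\pm1}$ is a $(1,1)$-knot.*

*Proof.* View the braid as a motion of the points $1,2,3$ in the disk $|z|\le4$. Realize $\Delta^{2n}\sigma_1^{2l}$ by rotations about $0$, so that each point keeps its modulus. Realize $\sigma_j^{\pm1}$ so that one modulus increases from $j$ to $j+1$ while another decreases from $j+1$ to $j$.

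Along $K$, the function $|z|$ then increases weakly from $1$ to $3$ and decreases weakly back to $1$. After a small perturbation, its only critical points are one maximum and one minimum. The Heegaard torus $|z|=5/2$ cuts $K$ into two arcs. Each lies in a collar of this torus and has a single critical point for the collar coordinate. So each is boundary-parallel. ∎

We use two known results about a nontrivial $(1,1)$-knot $K\subset S^3$.

* If no $K(r)$ is an L-space, then $K$ is persistently foliar [Ly, Theorem 1.3].
* The manifold $K(r)$ has a taut foliation if and only if it is not an L-space [Ni, Corollary 1.1].

By Lemma 8, these give Theorem 1 for twisted torus knots.

Every other 3-braid knot is persistently foliar by Corollary 3, which gives (a). Capping off the boundary circles of slope $r$ with disks gives a taut foliation of every $K(r)$. None of these manifolds is an L-space [OS1, Bo, KR], so (b) holds as well. ∎

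### Proof of Corollary 4

Suppose $K(r)$ is an L-space. After mirroring, assume $r>0$. Then $r\ge2g(K)-1$ [OS2]. Since $|p|\le2$, this forces $g(K)=1$ and $r\in\{1,2\}$. A genus one knot with a positive L-space surgery is the right-handed trefoil [Gh].

In all other cases, Theorem 1 gives a taut foliation of $K(r)$. The Euler class of its tangent plane field reduces mod 2 to $w_2(K(r))=0$. It therefore lies in $2H^2(K(r);\mathbb Z)$, which is zero because $|p|\in\{1,2\}$. A rational homology sphere with a co-oriented taut foliation of zero Euler class has left-orderable fundamental group [BH]. ∎

## References

[BP] R. Benedetti, C. Petronio, *Branched standard spines of 3-manifolds*, Lecture Notes in Math. 1653, Springer, 1997.

[Bo] J. Bowden, Approximating $C^0$-foliations by contact structures, Geom. Funct. Anal. 26 (2016).

[BGW] S. Boyer, C. Gordon, L. Watson, On L-spaces and left-orderable fundamental groups, Math. Ann. 356 (2013).

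[BH] S. Boyer, Y. Hu, Taut foliations in branched cyclic covers and left-orderable groups, Trans. Amer. Math. Soc. 372 (2019).

[Ca] D. Calegari, Leafwise smoothing laminations, Algebr. Geom. Topol. 1 (2001).

[CKR] V. Colin, W. Kazez, R. Roberts, Taut foliations, Comm. Anal. Geom. 27 (2019).

[DR1] C. Delman, R. Roberts, Taut foliations from double-diamond replacements, Contemp. Math. 760 (2020).

[DR2] C. Delman, R. Roberts, Persistently foliar composite knots, Algebr. Geom. Topol. 21 (2021).

[Du] N. Dunfield, Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds, Geom. Topol. 24 (2020).

[Ga1] D. Gabai, Foliations and the topology of 3-manifolds III, J. Differential Geom. 26 (1987).

[Ga2] D. Gabai, Taut foliations of 3-manifolds and suspensions of $S^1$, Ann. Inst. Fourier 42 (1992).

[GO] D. Gabai, U. Oertel, Essential laminations in 3-manifolds, Ann. of Math. 130 (1989).

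[Gh] P. Ghiggini, Knot Floer homology detects genus-one fibred knots, Amer. J. Math. 130 (2008).

[GF] F. Guéritaud, with an appendix by D. Futer, On canonical triangulations of once-punctured torus bundles and two-bridge link complements, Geom. Topol. 10 (2006).

[Ju] A. Juhász, A survey of Heegaard Floer homology, in *New ideas in low dimensional topology*, World Scientific, 2015.

[KR] W. Kazez, R. Roberts, $C^0$ approximations of foliations, Geom. Topol. 21 (2017).

[Kr] S. Krishna, Taut foliations, positive 3-braids, and the L-space conjecture, J. Topol. 13 (2020).

[KM1] P. Kronheimer, T. Mrowka, Witten's conjecture and Property P, Geom. Topol. 8 (2004).

[KM2] P. Kronheimer, T. Mrowka, Dehn surgery, the fundamental group and $SU(2)$, Math. Res. Lett. 11 (2004).

[La] M. Lackenby, Taut ideal triangulations of 3-manifolds, Geom. Topol. 4 (2000).

[LV] C. R. S. Lee, F. Vafaee, On 3-braids and L-space knots, arXiv:1911.01289.

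[Li] T. Li, Laminar branched surfaces in 3-manifolds, Geom. Topol. 6 (2002).

[LR] T. Li, R. Roberts, Taut foliations in knot complements, Pacific J. Math. 269 (2014).

[Ly] Q. Lyu, (1,1) non-L-space knots are persistently foliar, arXiv:2510.11533.

[MZ] W. Menasco, X. Zhang, Positive knots and knots with braid index three have Property-P, arXiv preprint, 2000.

[Mu] K. Murasugi, *On closed 3-braids*, Mem. Amer. Math. Soc. 151, 1974.

[Ni] Z. Nie, Positive braid closures and taut foliations, arXiv:2602.17863.

[OS1] P. Ozsváth, Z. Szabó, Holomorphic disks and genus bounds, Geom. Topol. 8 (2004).

[OS2] P. Ozsváth, Z. Szabó, Knot Floer homology and rational surgeries, Algebr. Geom. Topol. 11 (2011).

[Ro] R. Roberts, Taut foliations in punctured surface bundles II, Proc. London Math. Soc. 83 (2001).

[Sa] D. Santoro, Taut foliations from knot diagrams, arXiv:2402.01225.
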